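\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Nielsen realization for K3 surfaces beyond involutions]{The Nielsen realization problem for K3 surfaces beyond involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove four theorems on finite groups of mapping classes of a $K3$ surface. The first solves the smooth Nielsen realization problem for all finite $2$-groups of isometries of the $K3$ lattice: such a group comes from a smooth action if and only if it comes from isometries of an Einstein metric. The second reaches the same conclusion for groups of any order that act trivially on $H^+$, provided the elements of odd order have only fixed points of type $SU(2)$. The third covers all actions of order three with isolated fixed points. The fourth gives mapping classes of orders $3$, $5$ and $7$ that cannot be realized smoothly, although their action on cohomology is realized holomorphically on an exotic $K3$ surface. The proofs use Seiberg--Witten theory at the prime $2$ and $PU(p)$ instantons at an odd prime $p$.
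\end{abstract}

\maketitle

\section{Introduction}

This paper compares smooth actions of finite groups on a $K3$ surface with actions by isometries of Einstein metrics, at the level of cohomology.

Let $X$ be the smooth $K3$ manifold, $L=H^2(X;\Z)$ and $Mod(X)=\pi_0(Diff(X))$. Let $\Gamma\subset Aut(L)$ be the image of $Mod(X)$. The stabilizer in $Mod(X)$ of a component of the Teichm\"uller space of Einstein metrics maps isomorphically to $\Gamma$ \cite{BK,FL}. Write $s:\Gamma\to Mod(X)$ for the resulting splitting.

A finite group $G$ acting on $L$ preserves a positive $3$-plane $H^+$. Following Farb and Looijenga, let $L_G\subset L$ be the sublattice orthogonal to all the isotypic components of $L\otimes\R$ that occur in $H^+$. It is negative definite. If $G$ acts trivially on $H^+$, then $L_G=(L^G)^\perp$. A \emph{root} is a class of square $-2$. By \cite[Theorem 1.2]{FL}, for a finite subgroup $G\subset\Gamma$,
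\begin{equation}\label{eq:FL}
s(G)\text{ lifts to isometries of an Einstein metric}\iff L_G\text{ has no roots.}
\end{equation}

Baraglia and Konno \cite{BK} found a subgroup of $Mod(X)$ of order two that does not lift to $Diff(X)$, although its image in $\Gamma$ lifts to $Homeo(X)$. Farb and Looijenga \cite{FL} then showed that, in order two, the absence of roots is also necessary for a smooth lift. Further results on classes of order two are in \cite{Kon,LS}. Baraglia \cite{Bar2} has recently constructed cyclic actions on $X$ that preserve no Einstein metric. So the natural question is whether the action on $L$ always satisfies the criterion in (\ref{eq:FL}). We first answer this for $2$-groups.

\begin{theorem}\label{thm:two}
Let $G\subset\Gamma$ be a finite $2$-group. The following are equivalent.
\begin{enumerate}
\item $s(G)$ lifts to $Diff(X)$.
\item $G$ is induced by a smooth action on some smooth manifold homeomorphic to $X$.
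\item $L_G$ has no roots.
\end{enumerate}
\end{theorem}

The proof studies the Seiberg--Witten map of the spin$^c$ structure with first Chern class twice a root. It uses the Euler class argument of Baraglia \cite{Bar1}, and antilinear symmetries as in \cite{Kato,Kon}.

Say that a fixed point of a diffeomorphism of finite order has \emph{type $SU(2)$} if its oriented rotation angles are $(\theta,-\theta)$ with $\theta\ne0$. This is the local form of a symplectic automorphism of a complex $K3$ surface.

\begin{theorem}\label{thm:su2}
Let a finite group $G$ act smoothly and effectively on $X$, and trivially on $H^+$. Suppose that all fixed points of non-trivial elements of odd order have type $SU(2)$. Then $L_G$ has no roots.
\end{theorem}

For many actions of odd prime order, Farb and Looijenga prove a dichotomy between Nikulin type and Coxeter type. Theorem \ref{thm:su2} excludes Coxeter type when the fixed points have type $SU(2)$. Its proof uses Kronheimer's higher rank instanton invariants \cite{Kro}, evaluated by Mukai's theory \cite{Muk}. Counting solutions modulo $p$ is familiar from Seiberg--Witten theory \cite{Fang}, and equivariant instantons were used for definite manifolds in \cite{HL}. The same method removes the hypothesis on rotation angles in order three.

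\begin{theorem}\label{thm:three}
Let $G=\Z_3$ act smoothly on $X$ with isolated fixed points. Then $L_G$ has no roots. If $G$ acts trivially on $H^+$, there are exactly six fixed points, all of type $SU(2)$.
\end{theorem}

Liu and Nakamura \cite{LN} showed that locally linear actions of this kind that are trivial on $H^+$ have $6$, $9$ or $12$ fixed points. They excluded smooth actions on $X$ with $9$, and left the case of $12$ open.

The last theorem is an odd order counterpart of the example of Baraglia and Konno. It shows that the equivalence of (1) and (2) in Theorem \ref{thm:two} fails for odd primes.

\begin{theorem}\label{thm:example}
For $p=3,5,7$ there is a subgroup $G\subset\Gamma$ of order $p$ that is not induced by any smooth $\Z_p$-action on $X$, but is induced by a holomorphic $\Z_p$-action on a K\"ahler surface homeomorphic to $X$. In particular $s(G)$ does not lift to $Diff(X)$, while $G$ lifts to $Homeo(X)$.
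\end{theorem}

Chen and Kwasik \cite{CK} found the opposite phenomenon: actions that are smooth on $X$ and not smoothable on certain exotic copies.

We do not prove the criterion for every finite subgroup of $\Gamma$. What remains includes elements of odd order with fixed surfaces or other rotation angles, and most groups that are not $2$-groups and act non-trivially on $H^+$.

\section{Fixed points}

Let $Y$ be a smooth manifold homeomorphic to $X$. Diffeomorphisms of $Y$ preserve the orientation of $H^+$ \cite{MS}. Let $h\neq1$ have finite order and act trivially on $H^+$. At an isolated fixed point $x$ with angles $(\theta_1,\theta_2)$, put
\[
a_x(h)=\tfrac12\bigl(1-\cot(\theta_1/2)\cot(\theta_2/2)\bigr).
\]
Averaging the Lefschetz and $G$-signature formulas \cite{AS} gives
\begin{equation}\label{eq:four}
4=\sum_x a_x(h)+\sum_F\tfrac12\bigl(\chi(F)+F^2\csc^2(\theta_F/2)\bigr),
\end{equation}
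where $F$ runs over the fixed surfaces and $\theta_F$ is the normal angle.

At a point of type $SU(2)$ with eigenvalues $\eta_x^{\pm1}$, we have $a_x(h)=2/|1-\eta_x|^2$. Suppose all fixed points have this type, and lift $h$ to the spinors coupled to a bundle $E$. The lift acts on $S^+_x\otimes E_x$ as $1\otimes u_x$, and its trace on the index of the Dirac operator is
\begin{equation}\label{eq:dirac}
\sum_x \tr(u_x)/|1-\eta_x|^2 .
\end{equation}

\begin{lemma}\label{lem:even}
Let $h\in Diff(Y)$ have order $2$, $4$ or $8$ and act trivially on $H^+$. Then $h$ has respectively $8$, $4$ or $2$ fixed points, all of type $SU(2)$. For order $8$, the two values of $a_x(h)$ are $2\pm\sqrt2$.
\end{lemma}

\begin{proof}
For order two this is a theorem of Bryan \cite{Bry}. In the other cases the fixed points are therefore isolated. Once their type is known, the remaining assertions follow from (\ref{eq:four}).

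We claim that if $h$ has order $2$ or $4$ and satisfies the lemma, then a spin lift $\hat h$ acts on $S^+_x$ by the same sign at all fixed points. The spin index is quaternionic of complex dimension $2$. So the multiplicities $k_\lambda$ of the eigenvalues of $\hat h$ satisfy $k_\lambda=k_{\bar\lambda}$, and $k_{\pm1}$ are even. In order two the trace is thus $2$ mod $4$. By (\ref{eq:dirac}) it is a sum of eight terms $\pm\frac14$, so the signs agree. In order four, $\hat h^2$ then has trace $2$, so $k_{\pm i}=0$. The trace of $\hat h$ is again $2$ mod $4$, and is a sum of four terms $\pm\frac12$. This proves the claim.

Now let $h$ have order $4$ or $8$, and assume the lemma for $h^2$. At a fixed point, $h$ rotates $\Lambda^+$ by $0$ or $\pi$, and $\hat h^2$ acts on $S^+$ by $1$ or $-1$ accordingly. By the claim, the same alternative holds at every fixed point. The second would give $a_x(h)=0$ for all $x$, contradicting (\ref{eq:four}).
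\end{proof}

\begin{lemma}\label{lem:odd}
Let $G\subset Diff(X)$ be cyclic of order $p^k>1$, with $p$ an odd prime, and let it act trivially on $H^+$. Put $\nu=24/(p+1)$.
\begin{enumerate}
\item Suppose all fixed points of non-trivial elements have type $SU(2)$. Then $k=1$ and $p\le7$. There are $\nu$ fixed points, $L_G$ has rank $(p-1)\nu$, and $H^1(G;L)=0$.
\item Conversely, if $k=1$, $H^1(G;L)=0$ and $\chi(X^G)=\nu$, then all fixed points have type $SU(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed set is non-empty by (\ref{eq:four}). For $k=1$, Edmonds \cite{Ed} shows that $b_1(X^G;\F_p)=\dim H^1(G;L)$.

(1) At a point of type $SU(2)$, the average of $a_x$ over the generators of $G$ is $p^{k-1}(p+1)/6$. So there are $24/(p^{k-1}(p+1))$ fixed points. If $k>1$, then $G=\Z_9$ has two fixed points and $\Z_3$ has six, which is impossible modulo $3$. Hence $k=1$. The Lefschetz formula gives the rank of $L_G$. This rank is at most $19$, so $p\le7$.

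(2) The fixed set consists of points and spheres. The spheres have $F^2\le0$ by the adjunction inequality. Average (\ref{eq:four}) over $G\setminus\{1\}$. By Cauchy--Schwarz a point contributes at most $(p+1)/6$, with equality only for type $SU(2)$. A sphere contributes at most $1$, which is less than $2(p+1)/6$. Since $(p+1)\chi(X^G)/6=4$, only points of type $SU(2)$ occur.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}

Let a finite $2$-group $G$ act smoothly on $Y$. Suppose $\delta$ is a root with $g\delta=\varepsilon(g)\delta$ for a character $\varepsilon:G\to\{\pm1\}$. The main step is the following.

\begin{proposition}\label{prop:root}
The character $\varepsilon$ occurs in $H^+$.
\end{proposition}

Choose an invariant metric, and give the spin$^c$ structure with $c_1=2\delta$ the connection with harmonic curvature. Its Dirac operator has complex index $1$. Consider the lifts of elements $g\in G$ to the spinor bundles that preserve this connection and are linear or antilinear according as $\varepsilon(g)=1$ or $-1$. They form an extension $\tilde G$ of $G$ by $S^1$.

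The Seiberg--Witten map, with its constant term removed, is $\tilde G$-equivariant. Here $g$ acts on forms by $\varepsilon(g)g$. Finite dimensional approximation \cite{BF} gives a $\tilde G$-map of one-point compactifications
\begin{equation}\label{eq:bf}
f:(U\oplus D_+)^+\to(U\oplus H\oplus D_-)^+,\qquad H=H^+\otimes\varepsilon .
\end{equation}
The circle acts trivially on $U$ and $H$, and by scalars on $D_\pm$. The difference $D=D_+-D_-$ is the Dirac index, and $f$ restricts on $U^+$ to the inclusion.

\begin{lemma}\label{lem:euler}
Let $\tilde Q$ be an extension of a finite group $Q$ by $S^1$, and let $f$ be a $\tilde Q$-map as in (\ref{eq:bf}) with $\dim_\C D>0$.
\begin{enumerate}
\item If $\dim_\C D=1$, the top Stiefel--Whitney class of $H$ vanishes in $H^*(BQ;\F_2)$.
\item If $\dim H=1$, then $Q$ acts trivially on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=BQ$ in case (1), and let $B$ be any loop in $BQ$ in case (2). Let $\tilde B\to B$ be the $\C P^\infty$-bundle induced from $B\tilde Q\to BQ$. The generator of $H^2(\C P^\infty;\F_2)$ extends to a class $x$ on $\tilde B$. In case (1) take $x=w_2(D)$; in case (2) there is no obstruction, for degree reasons. Thus $H^*(\tilde B;\F_2)=H^*(B;\F_2)[x]$.

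Pull back the Thom class by $f$ and restrict to $U^+$. This gives $\beta\,e(D_+)=e(H)e(D_-)$ for some $\beta$, where $e$ is the mod $2$ Euler class. The classes $e(D_\pm)$ are monic in $x$, of degrees $\dim_\C D_\pm$. Comparing degrees gives $\beta=0$, and then $e(H)=0$ on $B$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $P\subset G$ be the kernel of the action on $H^+\oplus\R\delta$, and let $\tilde P$ be its preimage in $\tilde G$. Then the virtual representation $D|_{\tilde P}$ is a one-dimensional character.
\end{lemma}

\begin{proof}
We may assume that the action is effective, since elements acting trivially on $Y$ lift to scalars. Let $h\in P$ have order $n\in\{2,4,8\}$. Choose a lift of order $n$, and let $t$ be its trace on $D$. By Lemma \ref{lem:even}, (\ref{eq:four}) and (\ref{eq:dirac}), we have $|t|\le2$. If $n\le4$, then $t\in\Z[i]$ and $t\equiv1$ mod $(1+i)$. Hence $|t|=1$.

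If $n=8$, the two terms of (\ref{eq:dirac}) have moduli $1\pm1/\sqrt2$, so $2\le|t|^2\le4$. The same holds for each generator of $\langle h\rangle$. The eigenvalue multiplicities therefore satisfy $\frac32\le\sum k_\lambda^2\le\frac52$. This is impossible, because $\sum k_\lambda^2\equiv\sum k_\lambda=1$ mod $2$.

So $P$ has exponent at most $4$, and the character of $D$ has modulus one on $\tilde P$. Hence $\pm D$ is irreducible, and $\dim D=1$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Suppose that $\varepsilon$ does not occur. After passing to a subgroup, we are in one of the following cases.
\begin{itemize}
\item[(a)] $\varepsilon=1$ and the image of $G$ in $SO(H^+)$ is $\Z_2\times\Z_2$.
\item[(b)] $G=\langle g\rangle$, $\varepsilon(g)=-1$, and $g$ acts trivially on $H^+$.
\item[(c)] $G=\langle g\rangle$, $\varepsilon(g)=-1$, and $g$ acts on $H^+$ with order at least $4$.
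\end{itemize}
Indeed, if $\varepsilon=1$ the image is non-cyclic, hence dihedral, which gives (a). If $\varepsilon\ne1$ and neither (b) nor (c) is available, then every $g$ with $\varepsilon(g)=-1$ acts as a half-turn. Such a half-turn inverts the image $K$ of $\ker\varepsilon$ and does not belong to $K$. So $K$ is cyclic. Either $K$ is trivial or $g$ reverses its axis, and in both cases $\varepsilon$ occurs in $H^+$.

Let $P'\subset\tilde P$ be the kernel of the character in Lemma \ref{lem:line}. It is normal in $\tilde G$ and maps isomorphically to $P$. Taking $P'$-fixed points in (\ref{eq:bf}) gives a map of the same form for $Q=G/P$, with the same $H$ and with $\dim_\C D=1$. In case (a), $w_3(H)=x_1x_2(x_1+x_2)\ne0$. In case (b), $Q=\Z_2$ and $w_3(H)=x_1^3\neq0$. Both contradict Lemma \ref{lem:euler}(1).

In case (c), the involution in $Q$ has two lifts $\pm h$ of order two in $\tilde G/P'$, and both are linear. The dimensions of their fixed parts in $D$ add up to $1$. They are therefore unequal, so conjugation cannot exchange $h$ and $-h$. Choose the sign so that $\dim_\C D^h>0$, and take $h$-fixed points. Now $H^h$ is the rotation axis tensored with $\varepsilon$, on which $g$ acts by $-1$. This contradicts Lemma \ref{lem:euler}(2).
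\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Clearly (1) implies (2), and (3) implies (1) by (\ref{eq:FL}). Assume (2), and suppose that the root system $R$ of $L_G$ is non-empty.

Consider sets of pairwise orthogonal root lines in $R$ of the largest possible size. Their number is odd. For $A_{n-1}$ and $D_n$ they correspond to the maximal matchings of $n$ points, whose number is a product of odd integers. For $E_6$, $E_7$, $E_8$ there are $135$, $135$ and $2025$. In general the number is the product over the components.

So the $2$-group $G$ preserves such a set. Let $\R\delta$ be one of its lines, with stabilizer $G_\delta$. The span of the orbit of $\delta$ is the representation induced from $\R\delta$. Proposition \ref{prop:root} for $G_\delta$ and Frobenius reciprocity give a non-zero $G$-map from this span to $H^+$. This contradicts the definition of $L_G$.
\end{proof}

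\begin{remark}
The obstruction is not detected by involutions. On the $K3$ surface $y^2=x^3+a(t)x$, with $a$ generic of degree $8$, let $\phi(x,y)=(-x,iy)$. Let $g\in\Gamma$ be the product of $\phi^*$ and the reflection in the zero section $C$. Then $g$ has order four, and $g^2$ is induced by a holomorphic involution. The eigenvalues of $g$ on $H^+$ are $1,\pm i$, and $gC=-C$. So $C\in L_{\langle g\rangle}$, and $g$ is not realizable.
\end{remark}

\section{Equivariant instantons on $K3$}\label{sec:inst}

In this section $G=\langle g\rangle$ has odd prime order $p$. It acts smoothly on $X$ with isolated fixed points, and trivially on $H^+$.

For an invariant metric we have $H^+\subset L^G\otimes\R$, so $L_G$ is anti-self-dual. Fix an invariant metric, flat near the fixed points, for which \emph{every anti-self-dual rational class lies in $L_G\otimes\Q$}. It exists by the usual genericity argument \cite[\S4.3]{DK}. Indeed, suppose a non-zero invariant class has an anti-self-dual harmonic representative $\alpha$, and let $\beta\ne0$ be self-dual and harmonic. The conformal variation $\alpha\otimes\beta$, cut off near the fixed points, is invariant and gives the class a self-dual part to first order.

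For a unitary bundle $E$ of rank $r$, let $v(E)=(r,c_1,ch_2+r)$ be its Mukai vector. Then $v^2=c_1^2-2r(ch_2+r)$ is even. The moduli space of projectively anti-self-dual connections has formal dimension $2v^2+4$. By a \emph{lower} bundle we mean one with the same rank and $c_1$ but smaller $c_2$. Lowering $c_2$ by one lowers $v^2$ by $2r$.

Since $X$ is simply connected, an irreducible $PU(r)$ connection has no non-trivial automorphisms. If its class is fixed by $G$, then $G$ acts on $\End E$. At a fixed point $x$ this action comes from a representation of $G$ on $E_x$, with character $\psi_x$ say. By \cite{AS}, the invariant part of the deformation complex has index
\begin{equation}\label{eq:dG}
d_G=4+\frac{2v^2}{p}-\frac1p\sum_{h\ne1}\sum_x a_x(h)|\psi_x(h)|^2 .
\end{equation}
In rank $p$ we fix $c_1\in L^G$ and an invariant connection on the determinant. Then a fixed class gives an action of $G$ on $E$ itself.

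We use the holonomy perturbations of \cite[\S3]{Kro}. Take a countable $G$-invariant collection of families of loops, each family consisting of a loop based at every point of a ball, as in that paper. We use only loops that are products of commutators, and include enough families to approximate every such loop. A perturbation $\omega=(\omega_\alpha)$ is a sequence of complex self-dual forms supported in these balls. It belongs to a Banach space $\mathcal W$ on which $G$ acts. The equation, in any rank, is
\begin{equation}\label{eq:asd}
(F_A^+)_0+\mathfrak p_\omega(A)=0,\qquad \mathfrak p_\omega(A)=\Bigl(\sum_\alpha\omega_\alpha\otimes\Hol_\alpha(A)\Bigr)_0 ,
\end{equation}
where the subscript denotes the trace-free skew-Hermitian part. Because we use commutators, the equation depends only on the projective connection. Every summand of a reducible solution is a solution for the same $\omega$.

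We need the following facts from \cite[\S3]{Kro}. The perturbation is smooth, does not change the Fredholm index, and is bounded in $L^\infty$ by $C\|\omega\|$. Uhlenbeck compactness holds in the following form. If $\omega_n\to\omega$, a sequence of solutions has a subsequence converging to a solution for $\omega$, locally in $L^q_1$ for all $q$ away from finitely many points. If the limit is in the same bundle, the convergence is strong. Otherwise it is in a lower bundle, and the lost charge concentrates at those points. The moduli spaces are oriented, and $G$ preserves the orientations since it has odd order.

\begin{lemma}\label{lem:trans}
For generic $\omega\in\mathcal W^G$, the following hold for all irreducible solutions $A$ of all ranks $r\ge2$.
\begin{enumerate}
\item If the class of $A$ is not fixed by $G$, then $A$ is regular. In particular $v^2\ge-2$.
\item If it is fixed, then $(H^2_A)^G=0$. In particular $d_G\ge0$.
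\item If it is fixed, $d_G=0$, and all non-trivial isotypic parts of the deformation complex have negative index, then $H^1_A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$ be projectively inequivalent irreducible connections. Let $K_i$ be a finite dimensional space of trace-free skew-Hermitian $1$-forms that meets the image of $d_{A_i}$ trivially. We claim that the map
\begin{equation}\label{eq:dense}
\omega\mapsto\bigl(\mathfrak p_\omega(A_i),\,D\mathfrak p_\omega(A_i)|_{K_i}\bigr)_{i=1}^m
\end{equation}
on $\mathcal W$ has dense image in $L^2$.

Let $\Pi$ be the commutator subgroup of the group of loops at a point $x$. Holonomy groups on $X$ are connected. So the holonomy representations of $\Pi$ for the $A_i$ are irreducible and pairwise inequivalent. Holonomy and its first variation define an algebra homomorphism
\[
\C[\Pi]\to\prod_i\End(E_{i,x})\otimes(\C\oplus K_{i,\C}^*),
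\]
where $K_{i,\C}^*$ has square zero. The image surjects onto $\prod_i\End(E_{i,x})$. By the Wedderburn--Malcev theorem it is conjugate to $\prod_i\End(E_{i,x})\otimes(\C\oplus U_i)$, for subspaces $U_i\subset K^*_{i,\C}$.

If some $U_i$ is proper, the variation of holonomy along some non-zero $a\in K_{i,\C}$ is a coboundary on $\Pi$. Since $\Pi$ has no invariants in $\mathfrak{sl}(E_{i,x})$, inflation--restriction shows that it is a coboundary on all loops. Then $a$ is in the image of $d_{A_i}$, a contradiction. So the homomorphism is onto. Finitely many of our families therefore span the target at all points near $x$. A partition of unity proves the claim.

For (1), apply the claim to the $p$ translates of $A$ and average $\omega$ over $G$. For (2), apply it to $A$ alone and average. In each case the parametrized equation is transverse, and the Sard--Smale theorem applies.

For (3), apply the claim with $K_1=H^1_A$ and average. A non-trivial isotypic part is a complex linear Fredholm operator, of index $-n<0$ say. The claim gives transversality to the stratum of operators with kernel of dimension $k>0$, which has real codimension $2k(k+n)$. A generic zero-dimensional space of fixed solutions misses these strata.
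\end{proof}

\begin{lemma}\label{lem:red}
Fix $w\in L^G$, and let $\omega\in\mathcal W$ be small. Suppose a solution of rank $p$ with $c_1=w$ and $v^2\le0$ has a summand $E_i$ of rank $r_i$. Then
\[
\xi_i:=c_1(E_i)-r_iw/p\in L_G\otimes\Q .
\]
The same holds for all nearby metrics.
\end{lemma}

\begin{proof}
The class $\xi_i$ is represented by a multiple of the trace of $(F_A)_0$ on $E_i$. We have $\|(F_A^+)_0\|\le C\|\omega\|$, so the Chern--Weil formula bounds $\|(F_A)_0\|_{L^2}$. Thus $\xi_i$ lies in a fixed finite subset of $\frac1pL$, and $|\xi_i^+|\le C'\|\omega\|$. The result follows from the choice of metric.
\end{proof}

Let $E$ have rank $p$ and $c_1=w$. Let $\Sigma\in L^G$ satisfy $\Sigma\cdot w\equiv0$ mod $p$. Choose an equivariant line bundle $\ell_\Sigma$ with $c_1=\Sigma$, and a fixed point $x_0$. Put $y=[\ell_\Sigma]-1+m[x_0]\in K_G(X)$, where $m$ is chosen so that the Dirac operator coupled to $E\otimes y$ has index zero. The determinant of this index descends to an equivariant line bundle $\lambda_\Sigma$ on the space of irreducible connections modulo gauge.

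\begin{lemma}\label{lem:mukai}
Let $w\notin pL$ and $v(E)^2\in\{-2,0\}$. For a generic metric, not necessarily invariant, and a sufficiently small generic perturbation, the moduli space $M$ is compact. Its signed count is $\pm1$ if $v^2=-2$, and $\langle c_1(\lambda_\Sigma)^2,[M]\rangle=\pm\Sigma^2$ if $v^2=0$.

These numbers are constant along any generic path of metrics and perturbations that has no reducible solutions in $E$ or in lower bundles.
\end{lemma}

\begin{proof}
Lower moduli spaces have formal dimension at most $4-4p$, so generic paths miss their irreducible parts. This gives compactness and the last statement. Since $b^+=3$ and $w\notin pL$, a generic path of metrics has no reducibles for small perturbations. It remains to compute for one metric, as in \cite{Kro}.

After tensoring with a line bundle, assume $w^2>0$. Choose a complex structure with Picard group $L\cap\Q w$. Slope semistable sheaves of rank $p$ with $c_1=w$ are then slope stable. Stable sheaves have $v^2\ge-2$, so by taking double duals we see that those with $v^2\le0$ are locally free. For a K\"ahler metric, $M$ is therefore regular and equal to the moduli space of stable sheaves \cite[Chapter 6]{DK}.

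If $v^2=-2$, this space is one point. If $v^2=0$, it is a $K3$ surface, and the determinant construction is an isometry $v^\perp/v\to H^2(M;\Z)$. See \cite{Muk} and \cite[Chapters 10 and 16]{Huy}. The Mukai vector of $y$ has square $\Sigma^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:su2}}

The essential case is that of prime order.

\begin{proposition}\label{prop:prime}
Theorem \ref{thm:su2} holds when $G=\langle g\rangle$ has odd prime order $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:odd}, $(p,\nu)$ is $(3,6)$, $(5,4)$ or $(7,3)$. Suppose that $L_G$ has a root. We will find a bundle for which the second invariant of Lemma \ref{lem:mukai} vanishes modulo $p$ although $\Sigma^2$ does not. For $\xi\in L_G\otimes\Q$, write $|\xi|^2=-\xi^2$.

\medskip\noindent\emph{Step 1: the lattice and the bundle.}
Since $H^1(G;L)=0$, we have $L_G=(1-g)L$. The orthogonal projection of $L$ is $L_G^*$, so
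\begin{equation}\label{eq:dual}
L_G=(1-g)L_G^* .
\end{equation}
We first show that $L_G\cong A_{p-1}^{\nu}$, with the negative definite form. This is a version of the dichotomy in \cite{FL}.

The orbit of a root spans a root lattice $A$ of rank $p-1$ with an automorphism of order $p$. So $A\cong A_{p-1}$ and $(1-g)A^*=A$. By (\ref{eq:dual}), the projection of $L_G$ to $A\otimes\Q$ lies in $(1-g)A^*=A$. Thus $A$ is an orthogonal summand. Its complement again satisfies (\ref{eq:dual}), so it has rank $(p-1)k$ and determinant $\pm p^k$ for some $k<\nu$.

If $k>0$ and the complement had no roots, it would give a sphere packing of centre density at least $p^{-k/2}$. In dimensions $2,4,6,8,10,12$, the centre density is at most
\[
0.289,\quad0.132,\quad0.082,\quad0.064,\quad0.060,\quad0.066
\]
respectively \cite[Table 1.2]{CS}. Each relevant value of $p^{-k/2}$ exceeds the bound. Induction proves the assertion.

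The class $j\in A_{p-1}^*/A_{p-1}=\Z_p$ has minimal norm $j(p-j)/p$. Choose $\bar c\in L_G^*$ of minimal norm in the class
\[
(1,1,1,1,1,0),\qquad(2,2,2,0),\qquad(1,2,2)
\]
for $p=3,5,7$ respectively. Then
\begin{equation}\label{eq:coset}
|\bar c|^2=4-2/p,\qquad |\xi|^2>2\ \text{ for all }\xi\in r\bar c+L_G,\ 0<r<p .
\end{equation}
Choose $c\in L$ projecting to $\bar c$, and put $w=\sum_jg^jc=p(c-\bar c)$. Then $w\in L^G$ and $w\notin pL$.

For a splitting of a rank $p$ bundle with $c_1=w$ into summands with Mukai vectors $v_i$ and with $\xi_i\in L_G\otimes\Q$, direct expansion gives
\begin{equation}\label{eq:split}
\frac{v^2}{p}=\sum_i\frac{v_i^2+|\xi_i|^2}{r_i}.
\end{equation}
Let $E_0$ be the sum of the $p$ translates of the line bundle with first Chern class $c$. By (\ref{eq:split}), $v(E_0)^2=2p(p-1)$. Let $E$ have rank $p$, $c_1=w$ and $c_2(E)=c_2(E_0)-(p-1)$. Then $v(E)^2=0$. The Dirac index of $E_0$ is divisible by $p$, so that of $E$ is $-1$ mod $p$.

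The lattice $L^G$ has rank $2\nu-2>\nu$ and determinant $\pm p^\nu$. So its form is non-zero modulo $p$, and we can choose $\Sigma\in L^G$ with $\Sigma^2\not\equiv0$ mod $p$. Note that $\Sigma\cdot w=p\,\Sigma\cdot c$. Finally, fix a small $\omega\in\mathcal W^G$ as in Lemma \ref{lem:trans}.

\medskip\noindent\emph{Step 2: there are no reducibles.}
We first rewrite (\ref{eq:dG}). In rank $r$, write $\psi_x(g)=\sum_{j\in\Z_p}n_j\eta_x^j$, where the $n_j\ge0$ are the multiplicities. Choose real numbers $b_j$ with $b_j-b_{j-1}=n_j-r/p$, and let $\bar b$ be their mean. Then $\psi_x(g)=(1-\eta_x)\sum b_j\eta_x^j$, and likewise for the powers of $g$. Parseval's identity gives
\begin{equation}\label{eq:q}
d_G=4+\frac{2v^2}p-2\sum_xq_x,\qquad q_x=\sum_j(b_j-\bar b)^2 .
\end{equation}

If $r<p$, the integers $p(b_j-b_0)$ are distinct modulo $p$. Hence $q_x\ge(p^2-1)/(12p)$, and $\sum q_x\ge2(p-1)/p$. So $d_G\ge0$ implies $v^2\ge-2$. By Lemma \ref{lem:trans}, every irreducible solution of rank less than $p$ thus has $v^2\ge-2$. This also holds for line bundles.

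Suppose a solution in $E$ or a lower bundle splits into irreducible summands of ranks $r_i<p$. By Lemma \ref{lem:red}, $\xi_i\in r_i\bar c+L_G$. Then (\ref{eq:coset}) and (\ref{eq:split}) give $v^2>0$, a contradiction.

The same argument excludes reducibles along a generic non-invariant path of nearby metrics and small perturbations. Indeed, irreducible solutions with $v_i^2\le-4$ have formal dimension at most $-4$ and do not occur on such a path. So Lemma \ref{lem:mukai} applies to our metric and to every regular perturbation near $\omega$.

\medskip\noindent\emph{Step 3: the fixed solutions.}
Consider a fixed solution in $E$ or a lower bundle, and take the $b_j$ to be integers. Its determinant differs from $\det E_0$ by a character of $G$. The group acts on $E_0$ by the regular representation at every fixed point. So the determinant of $g$ on $E_x$, which is $\eta_x^{-\sum b_j}$, is independent of $x$.

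If this determinant is not $1$, then $q_x\ge(p-1)/p$ for all $x$. Thus $\sum q_x>2$ and $d_G<0$, which is excluded. We may therefore normalize $\sum_jb_j=0$ at every $x$, and each $q_x$ is even. By (\ref{eq:q}), only two possibilities remain:
\begin{itemize}
\item $v^2=-2p$, and every $E_x$ is the regular representation;
\item $v^2=0$, and $b=0$ except possibly at one point. There $b_i=1$ and $b_{i+l}=-1$ for some $i$ and some $0<l<p$, and the other $b_j$ vanish.
\end{itemize}

In the second case, (\ref{eq:dirac}) shows that the trace of $g$ on the Dirac index is $0$ or
\[
-\eta_x^{i+1}(1+\eta_x+\dots+\eta_x^{l-1}).
\]
Modulo $1-\eta_x$ this trace is congruent to the index, which is $-1$ mod $p$. So the exceptional point exists and $l=1$. But then $n_{i+1}=1+b_{i+1}-b_i=-1$, which is absurd. Hence $G$ acts freely on the moduli space of $E$, and this moduli space is regular.

In the first case $d_G=0$, and every $h\ne1$ has trace $4$ on the index of the deformation complex. That index is therefore $-V$, where $V$ is the sum of four copies of $\R[G]/\R$. Lower solutions that are not fixed are excluded by Lemma \ref{lem:trans}(1). By compactness and Lemma \ref{lem:trans}(3), the lower solutions form a finite set $A_1,\dots,A_m$. They all have $v^2=-2p$, $H^1_{A_i}=0$ and $H^2_{A_i}\cong V$.

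\medskip\noindent\emph{Step 4: a cobordism.}
By the density of (\ref{eq:dense}), $\mathcal W$ surjects onto $\bigoplus_iH^2_{A_i}$. Choose an equivariant linear map $\iota:V\to\mathcal W$ that induces an isomorphism onto each $H^2_{A_i}$. Consider the perturbations $\omega+\iota(\sigma)$, for $\sigma$ in a small closed ball $D(V)$. By compactness and the inverse function theorem, there are no reducibles, and the only lower solutions are the $A_i$ at $\sigma=0$.

The group $G$ acts freely on $V\setminus\{0\}$. So after a small equivariant change of the family, fixing it at $0$, the parametrized moduli space $\mathcal M$ of $E$ is regular, as is its boundary. It is an oriented manifold of dimension $4+\dim V=4p$ with a free $G$-action. Its boundary is compact and lies over the sphere $S(V)$.

Let $t\in H^1(BG;\F_p)$ and $u\in H^2(BG;\F_p)$ be generators, and set
\[
\Omega=c_1(\lambda_\Sigma)^2\,t\,u^{2p-3}\in H^{4p-1}(\mathcal M/G;\F_p).
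\]
The class $tu^{2p-3}$ generates the top cohomology of the lens space $S(V)/G$. So $\langle\Omega,[\partial\mathcal M/G]\rangle$ is a unit times the value of $c_1(\lambda_\Sigma)^2$ on a generic fibre. By Lemma \ref{lem:mukai} it is non-zero.

Choose a proper invariant smooth function $\mathcal M\to[0,\infty)$, and let $Z$ be a large regular level set. (If $\mathcal M$ is compact, $Z$ is empty.) Then $Z/G$ is cobordant to $\partial\mathcal M/G$ in $\mathcal M/G$. We obtain a contradiction by showing that $\Omega$ vanishes on $Z/G$.

\medskip\noindent\emph{Step 5: the ends.}
We need only describe the connections in $Z$; no gluing theorem is used. A divergent sequence in $\mathcal M$ subconverges to some $A_i$, with one unit of charge concentrating at one point. The self-dual curvature is bounded. So rescaling produces a non-trivial instanton on $\R^4$, which must account for all the lost charge. It is therefore the sum $I$ of the standard $SU(2)$ instanton and a trivial connection \cite[Chapter 3]{DK}, and no energy remains in the neck.

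As in \cite[\S III]{Don}, the curvature density of $B\in Z$ determines a centre $z(B)\in X$ and a scale $\rho(B)$, continuously and equivariantly. Take $r_0$ small, $R$ large, and then $Z$ far out in the end. With $q>4$, every $B\in Z$ has the following properties.
\begin{itemize}
\item[(E1)] Outside the ball of radius $r_0/2$ about $z$, it is $L^q_1$-close to some $A=A_i$.
\item[(E2)] On the ball of radius $2R\rho$, after rescaling by $\rho$, it is $L^q_1$-close to $I$.
\item[(E3)] On each sphere about $z$ of radius $r\in[R\rho,r_0]$, rescaled to unit size, it is $C^0$-close to the trivial connection in some gauge.
\end{itemize}
The last property follows from Uhlenbeck's small energy estimate on dyadic annuli. With $r_0$ and $R$ fixed, the errors in (E1) and (E2) can be made arbitrarily small. The parts of $Z$ belonging to different $A_i$ are open, closed and invariant, so we treat one at a time.

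Since $A$ is irreducible, (E1) implies that the Neumann Laplacian on $\operatorname{Hom}(E_A,E_B)$, outside the ball, has a simple lowest eigenvalue. Polar decomposition of an eigensection gives a unitary isomorphism $E_A\to E_B$ there, canonical up to a scalar. Using it to remove the scalar ambiguity in $E_B$, we obtain an equivariant universal bundle $\mathbb E\to Z\times X$. It is identified with $E_A$ outside a tubular neighbourhood of the graph of $z$.

By the Thom isomorphism, $[\mathbb E]-[E_A]$ is the push-forward along the graph of a class $\kappa\in K_G(Z)$, of rank $-1$. So the index of $\mathbb E\otimes y$ is a constant plus $\kappa\cdot z^*y$. As $y$ has rank zero, it follows that $c_1(\lambda_\Sigma)=z^*\beta$ on $Z/G$, for some $\beta\in H^2_G(X;\Z)$.

The equivariant cohomology of $X\setminus X^G$ vanishes above degree $4$. Hence $\beta^2tu^{2p-3}$ is a linear combination of the classes $\tau_x\,tu^{2p-3}$. Here $\tau_x$ is the equivariant Thom class of the fixed point $x$, supported in a small flat ball $U_x$. It therefore suffices to prove that
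\begin{equation}\label{eq:goal}
tu^{2p-3}=0\quad\text{on }Z_x/G,\qquad Z_x=z^{-1}(U_x).
\end{equation}

For $B\in Z_x$ and $r\in[R\rho,r_0]$, consider the connection Laplacian on the sphere of radius $r$ about $z$. By (E3), its lowest $p$ eigenvalues are separated from the others. Their eigenspaces form an equivariant Hermitian bundle $\mathcal E$ of rank $p$ over $Z_x\times[0,1]$, where the interval parametrizes $r$. At $r=r_0$, the comparison with $A$ identifies $\mathcal E$ equivariantly with the product bundle with fibre $(E_A)_x$. By homotopy invariance we get such an identification at $r=R\rho$ too.

Thus each $B\in Z_x$ gives a connection on the ball of radius $R$ in $\R^4$, close to $I$, together with a framing of $\mathcal E$ on the boundary. The framings of $I$ itself, modulo automorphisms, form the compact manifold
\[
\mathcal S=U(p)/(U(1)\times U(p-2)),\qquad\dim\mathcal S=4p-5 .
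\]
A compact $G$-manifold is an equivariant absolute neighbourhood retract. So by (E2) we obtain an equivariant map $Z_x\to\mathcal S$.

Rotations of $\R^4$ that act trivially on $\Lambda^+$ lift to symmetries of $I$ that act trivially on the fibre at infinity. By continuity in the radius, they act trivially on the corresponding space $\mathcal E$. Since $x$ has type $SU(2)$, the element $g$ acts on $\mathcal S$ only through $(E_A)_x$. By Step 3 it acts as $\gamma=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta=e^{2\pi i/p}$.

Let $\gamma'$ be the cyclic permutation matrix. The elements $\gamma,\gamma'$ generate a subgroup $G\times\Z_p\subset PU(p)$, whose non-trivial elements have $p$ distinct eigenvalues. An element that fixes a point of $\mathcal S$ has a repeated eigenvalue. So $G\times\Z_p$ acts freely on $\mathcal S$. The top degree class $tu^{2p-3}$ on $\mathcal S/G$ is then pulled back along the $p$-fold covering $\mathcal S/G\to\mathcal S/(G\times\Z_p)$ of closed oriented manifolds. Hence it vanishes modulo $p$. This proves (\ref{eq:goal}) and the proposition.
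\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:su2}]
No element of $G$ sends a root to its negative. Otherwise an odd power of it, of $2$-power order, would contradict Proposition \ref{prop:root}. By Lemma \ref{lem:odd}, every non-trivial element $h$ of odd prime power order has prime order. By Proposition \ref{prop:prime}, no root is orthogonal to the fixed space of such an $h$.

Suppose $L_G$ has roots. Let $R$ be an irreducible component of its root system, and let $K\subset Aut(R)$ be the image of the stabilizer of $R$. An involution in the Weyl group negates a root. The fixed space of any non-trivial element of the Weyl group is orthogonal to a root. Since elements of prime order in $K$ lift to elements of prime power order, $K$ meets the Weyl group trivially. So $K$ embeds in the symmetry group of the Dynkin diagram.

We claim that $K$ fixes a non-zero vector in the span of $R$. If $|K|\le2$, this holds because $-1\notin K$. Otherwise $R=D_4$ and $K$ has a normal subgroup of order three. Its fixed space is orthogonal to no root, so it preserves a chamber and acts by triality. It fixes exactly three pairs $\pm\delta$ of roots. The group $K$ preserves one of these pairs, and hence fixes $\delta$.

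Summing this vector over the components in the orbit of $R$ gives a non-zero invariant vector in $L_G\otimes\R$. This is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

If $G$ acts non-trivially on $H^+$, then both real irreducible representations occur in $H^+$, and $L_G=0$. So assume that the action on $H^+$ is trivial. By Proposition \ref{prop:prime}, it suffices to determine the fixed points.

Put $m_x=3a_x(g)$. This is $2$ at a point of type $SU(2)$ and $1$ at any other fixed point. By (\ref{eq:four}), $\sum m_x=12$. By the Lefschetz formula, the number of fixed points is divisible by $3$. So the numbers of points with $m_x=2$ and $m_x=1$ are $(6,0)$, $(3,6)$ or $(0,12)$.

Suppose one of the last two cases holds. Then we can assign weights $k_x\in\{0,1,2\}$ so that the sums of $m_x$ over the points of weight $0,1,2$ are $2,5,5$. In particular
\[
\sum m_xk_x\equiv0,\qquad\sum m_xk_x^2\equiv1\pmod3 .
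\]

There is an equivariant line bundle with these weights. Indeed, the cokernel of $H^2_G(X;\Z)\to H^2_G(X^G;\Z)$ embeds in
\[
H^3(X/G,X^G;\Z)\cong H_1((X\setminus X^G)/G;\Z)\cong\Z_3 .
\]
The equivariant Euler class of $T_xX$ is $m_xu^2$, and $m_x^{-1}\equiv m_x$. So the localization formula shows that the weights of every equivariant line bundle satisfy $\sum m_xk_x\equiv0$. By the bound on the cokernel, this is the only condition.

Let $w$ be the first Chern class of this line bundle. Localization also gives $w^2\equiv\sum m_xk_x^2\equiv1$ mod $3$. Hence there is a rank three bundle $E$ with $c_1=w$ and $v(E)^2=-2$. Take a small $\omega$ as in Lemma \ref{lem:trans}.

There are no reducibles in $E$ or in lower bundles, for this or any nearby metric and small perturbation. For Lemma \ref{lem:red} would give $c_1(E_i)\cdot w=r_iw^2/3$, which is not an integer.

For a fixed solution, the weights of the determinant are $k_x+k$ for some constant $k$. The sum of $m_x$ over the points where this weight is non-zero is at least $7$. At such a point $E_x$ is not the regular representation. So $\psi_x(g)$ is a non-zero multiple of $1-e^{2\pi i/3}$, and $|\psi_x(g)|^2\ge3$. By (\ref{eq:dG}),
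\[
d_G\le4-\tfrac43-\tfrac23\cdot7<0 .
\]
Thus there are no fixed solutions in $E$ or in lower bundles.

By Lemma \ref{lem:trans}, the lower moduli spaces are empty, and that of $E$ is a finite set of regular points. The group $G$ permutes these points freely and preserves their signs. So the signed count is divisible by $3$, which contradicts Lemma \ref{lem:mukai}. \qed

\section{Proof of Theorem \ref{thm:example}}

Let $p\in\{3,5,7\}$ and $\nu=24/(p+1)$. There is an elliptic $K3$ surface with $\nu$ fibres of type $I_p$, $\nu$ fibres of type $I_1$, and a section $\tau$ of order $p$ with the following properties \cite[\S1]{FL}. Translation by $\tau$ cyclically permutes the components of each $I_p$ fibre. Its fixed points are the nodes of the $I_1$ fibres, and they have type $SU(2)$.

Near a smooth fibre, choose a local section of order $p$ that is not a multiple of $\tau$. Use it to perform a logarithmic transform of multiplicity $p$, and call the result $Y$. The gluing map is a fibrewise translation, so it commutes with $\tau$. Thus $\tau$ generates a holomorphic action of $G=\Z_p$ on $Y$. The action is free on the multiple fibre $F_p$, by the choice of local section.

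The surface $Y$ is simply connected and K\"ahler, with Euler number $24$ and canonical divisor $(p-1)F_p$. As $p$ is odd, $Y$ is spin and homeomorphic to $X$ \cite[\S3.3]{GS}. The group fixes a K\"ahler class. It also fixes the holomorphic $2$-form, because this form is non-zero at a fixed point of type $SU(2)$. So $G$ acts trivially on $H^+$.

Use a homeomorphism $Y\to X$ to regard $G$ as a subgroup of $Aut(L)$. It has odd order, so it lies in the index two subgroup $\Gamma$. Let $C$ be a component of an $I_p$ fibre, let $F$ be the class of a general fibre, and put $\delta=C-F_p$. Then
\[
\delta^2=-2,\qquad\sum_{h\in G}h\delta=F-pF_p=0 .
\]
So $\delta$ is a root of $L_G$.

The action on $Y$ has $\nu$ isolated fixed points. Hence its Lefschetz number is $\nu$, and $H^1(G;L)=0$ by \cite{Ed}. Both properties depend only on the action on $L$. If a smooth $\Z_p$-action on $X$ induced $G$, all its fixed points would have type $SU(2)$ by Lemma \ref{lem:odd}(2). Proposition \ref{prop:prime} would then show that $L_G$ has no roots, a contradiction. \qed

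\end{document}
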